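\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\U}{\mathscr{U}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ex}{\mathscr{E}}
\newcommand{\sid}{1_\sigma}
\newcommand{\para}{\mathbin{\|}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathit{ad}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\last}{\mathit{last}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\su}{\mathsf{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Kleene Star of Up-Closed Multirelations\\ is not Finitely Axiomatisable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Up-closed multirelations, or equivalently monotone predicate transformers, model programs and games with two kinds of choice. We show that their identities under union, sequential composition and the Kleene star do not follow from any finite set of sound quasi-identities or universal sentences. In particular, lazy, monodic tree and probabilistic Kleene algebras are incomplete, both for multirelations and for simulation equivalence. This refutes a conjecture going back to Takai and Furusawa. The theorem extends to domain and infinite iteration, and to union-closed multirelations under Peleg's composition. By contrast, adding parallel composition to the regular operations on up-closed multirelations makes a finite axiomatisation possible.
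\end{abstract}


\section{Introduction}\label{S:introduction}

A multirelation over a set $X$ relates elements of $X$ to subsets of $X$. It describes a step in which one agent selects a set of states and a second agent selects a state from this set. The best studied multirelations are the up-closed ones. They underlie Parikh's game logic~\cite{Parikh85} and correspond to the monotone predicate transformers of refinement calculi~\cite{RewitzkyB06}. Their sequential composition is associative, unlike that of general multirelations~\cite{Peleg87}, but the left distributivity law $x\cdot(y+z)=x\cdot y+x\cdot z$ fails.

Furusawa and Struth~\cite{FurusawaS16} have developed a hierarchy of axiom systems for multirelations. They ask about axiomatisability, at least of fragments, and suggest that an analogue of Monk's negative theorem for relation algebras~\cite{Monk64} may hold. They also single out the up-closed case, and other classes with associative composition, for further study.

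For reasoning about programs, the central fragment consists of the regular operations: union, sequential composition and finite iteration. For binary relations this fragment is well understood. Finitely many identities do not suffice~\cite{Conway71}, but Kozen's finitely many quasi-identities are sound and imply every valid identity~\cite{Kozen94}.

Several counterparts of Kozen's axioms without left distributivity have been proposed: the lazy Kleene algebras of M\"oller~\cite{Moeller07}, the monodic tree Kleene algebras of Takai and Furusawa~\cite{TakaiF06} and the probabilistic Kleene algebras of McIver and Weber~\cite{McIverW05}. All three have models of up-closed multirelations~\cite{FurusawaNT09}. Their completeness has remained unsettled. Cohen~\cite{Cohen09} records completeness for monodic tree languages as a conjecture of Takai and Furusawa, and shows that it would imply completeness for regular expressions modulo simulation equivalence. McIver, Rabehaja and Struth~\cite{McIverRS11} prove completeness for simulation after adding an infinitary continuity assumption. The known negative results for related process semantics concern purely equational axioms~\cite{AcetoFI98}, and so leave room for induction rules. Such rules do suffice when arbitrary least fixpoint terms are allowed~\cite{Esik00}.

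This article shows that Kozen's theorem has no counterpart for up-closed multirelations. There are four main results.

First, we give valid inequalities $s_m\le t_m$ of star height one such that every finite set of sound universal sentences implies only finitely many of them (Theorem~\ref{P:main}). Soundness is needed only for finite algebras of multirelations.

Second, $s_4\le t_4$ holds under simulation but fails in some probabilistic Kleene algebra. Hence all three axiom systems above are incomplete, the conjecture of Takai and Furusawa is false, and continuity cannot be removed from the theorem of McIver, Rabehaja and Struth (Corollary~\ref{P:pka}).

Third, the obstruction persists when the universal multirelation, domain, antidomain and infinite iteration are added (Theorem~\ref{P:omega}). It also applies to union-closed multirelations under Peleg's composition (Theorem~\ref{P:peleg}).

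Finally, parallel composition removes the obstruction. With it, the identities of up-closed multirelations under the regular operations, the universal multirelation and antidomain follow from finitely many sound identities and one induction rule (Theorem~\ref{P:complete}).

The negative results follow Monk's general pattern: we build an algebra that violates a valid law, although each small part of it is representable. The construction exploits the fact that a loop of a regular expression can only be left at its head, a restriction whose importance was recognised by Milner~\cite{Milner84}. The positive result is much easier and adapts a filtration argument for dynamic logic~\cite{KozenP81}.

Section~\ref{S:preliminaries} fixes notation and Section~\ref{S:identities} presents the inequalities. Sections~\ref{S:edges} and~\ref{S:traps} analyse regular expressions, and Section~\ref{S:models} constructs the finite representations. The main theorem is proved in Section~\ref{S:main} and extended in Sections~\ref{S:omega} and~\ref{S:peleg}. Section~\ref{S:parallel} treats parallel composition, and Section~\ref{S:conclusion} concludes.


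\section{Basic Definitions and Properties}\label{S:preliminaries}

A multirelation $R\subseteq X\times 2^X$ is \emph{up-closed} if $(\xi,Z)\in R$ and $Z\subseteq Z'\subseteq X$ imply $(\xi,Z')\in R$. We identify such an $R$ with the monotone map on $2^X$ given by $R(Z)=\{\xi\mid(\xi,Z)\in R\}$. The set $\U(X)$ of up-closed multirelations over $X$ carries the \emph{regular operations}
\begin{gather*}
  0(Z)=\emptyset,\qquad 1(Z)=Z,\qquad (R+S)(Z)=R(Z)\cup S(Z),\\
  (R\cdot S)(Z)=R(S(Z)),\qquad R^\ast(Z)=\mu V.\ Z\cup R(V).
\end{gather*}
Thus $\cdot$ is Parikh's composition. The \emph{nonterminal} elements, which satisfy $R(\emptyset)=\emptyset$, form a subalgebra $\U_0(X)$. For disjoint sets $X$ and $X'$, the product $\U_0(X)\times\U_0(X')$ embeds into $\U_0(X\cup X')$: the pair $(R,S)$ is sent to the \emph{disjoint sum} $Z\mapsto R(Z\cap X)\cup S(Z\cap X')$.

A \emph{lazy Kleene algebra} is a structure $(K,+,\cdot,{}^\ast,0,1)$ such that $(K,+,0)$ is a join semilattice with least element $0$, $(K,\cdot,1)$ is a monoid, and
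\begin{gather*}
  (x+y)\cdot z=x\cdot z+y\cdot z,\qquad 0\cdot x=0,\qquad x\cdot y\le x\cdot(y+z),\\
  1+x\cdot x^\ast\le x^\ast,\qquad y+x\cdot z\le z\Rightarrow x^\ast\cdot y\le z.
\end{gather*}
Here $x\le y$ abbreviates the identity $x+y=y$. A \emph{monodic tree Kleene algebra} also satisfies
\begin{equation*}
  y\cdot(1+x)\le y\Rightarrow y\cdot x^\ast\le y,
\end{equation*}
and a \emph{probabilistic Kleene algebra} satisfies $x\cdot 0=0$ in addition. Every $\U(X)$ is a lazy Kleene algebra. If $X$ is finite, then $\U_0(X)$ is a probabilistic Kleene algebra, because $R^\ast=(1+R)^n$ for large $n$.

A \emph{universal sentence} is the universal closure of a boolean combination of equations. Identities and quasi-identities are special cases. We call such a sentence \emph{finitely sound} if it holds in $\U_0(X)$ for every finite $X$. This is a weak requirement. It is met by every universal sentence that holds in all $\U(X)$, in all finite probabilistic Kleene algebras, or in all continuous ones.

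The \emph{width} of a sentence is the number of distinct terms that occur in it as the left factor of a product or as the argument of a star. Each axiom of probabilistic Kleene algebra has width at most $3$.


\section{A Family of Identities}\label{S:identities}

Fix $m\ge 3$ and the alphabet $\Sigma=\{a,c\}\cup\{b_i,e_i,f_i\mid 1\le i\le m\}$. Let $g=a+c$ and
\begin{gather*}
  B=\sum_{i=1}^m b_i\cdot(e_i+f_i),\qquad
  B_0=\sum_{i=1}^m b_i\cdot(e_i+f_i\cdot g),\qquad
  B_1=\sum_{i=1}^m b_i\cdot(e_i\cdot g+f_i),\\
  s_m=(a\cdot B)^\ast\cdot c,\qquad\qquad t_m=(c+a\cdot B_0+B_1)^\ast.
\end{gather*}

\begin{lemma}\label{P:valid}
  The inequality $s_m\le t_m$ holds in every lazy Kleene algebra whose order has binary meets. In particular, it holds in every $\U(X)$ and in every finite lazy Kleene algebra.
\end{lemma}
\begin{proof}
  Write $t=t_m$ and let $k$ be the meet of $t$ and $g\cdot t$. Then $B\cdot k\le B_0\cdot t$ and $B\cdot k\le B_1\cdot t\le t$. Since $1\le t$,
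  \begin{equation*}
    c+a\cdot B\cdot k\le c\cdot t+a\cdot B_0\cdot t\le t,\qquad
    c+a\cdot B\cdot k\le c\cdot t+a\cdot t=g\cdot t.
  \end{equation*}
  Thus $c+a\cdot B\cdot k\le k$, and induction yields $s_m\le k\le t$.
\end{proof}

Intuitively, $t_m$ follows $s_m$ on one of the two tracks $t$ and $g\cdot t$. The letters $e_i$ keep the track and the letters $f_i$ change it. The invariant $k$ lies below both tracks, and we show that the regular operations offer no substitute for it.

Up to bisimilarity, the automaton of $t_m$ is the following partial deterministic automaton $\D$, with initial and only final state $\sr$.
\begin{align*}
  \sr&\xrightarrow{c}\sr,& \sr&\xrightarrow{a}\su,& \su&\xrightarrow{b_i}\su_i,& \su_i&\xrightarrow{e_i}\sr,& \su_i&\xrightarrow{f_i}\sr',\\
  \sr'&\xrightarrow{c}\sr,& \sr'&\xrightarrow{a}\sr,& \sr&\xrightarrow{b_i}\su_i',& \su_i'&\xrightarrow{e_i}\sr',& \su_i'&\xrightarrow{f_i}\sr.
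\end{align*}
The automaton of $s_m$ has an initial state, a state entered by $a$, a state entered by each $b_i$, and a final state entered by $c$. Relating these to the members of $\{\sr,\sr'\}$, $\{\su,\sr\}$, $\{\su_i,\su_i'\}$ and $\{\sr\}$, respectively, gives a simulation. Hence $s_m+t_m$ and $t_m$ are simulation equivalent.

A state of $\D$ \emph{accepts} a word if the word leads from that state to $\sr$.

\begin{lemma}\label{P:dfa}
  Let $1\le j\le m$.
  \begin{enumerate}
  \item No state accepts $b_j$, or a word beginning with $\beta e_j$ or $\beta f_j$ for a letter $\beta\neq b_j$.
  \item If one state accepts both $b_je_jw$ and $b_jf_jw$, then $w$ contains $c$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) holds by inspection. In (2), both $\sr$ and $\sr'$ accept $w$. But every letter other than $c$ acts injectively on states, and there is only one final state.
\end{proof}


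\section{Expressions, Edges and Conditions}\label{S:edges}

An \emph{expression} is a regular term over $\Sigma$ in which $0$ does not occur. Its language $L(y)$ is nonempty. An expression $y$ is \emph{nullable} if $L(y)$ contains the empty word $\eps$. We put $o(y)=1$ in this case and $o(y)=0$ otherwise. An \emph{interpretation} $I$ assigns an element of $\U_0(X)$, with $X$ finite, to each letter, and is extended homomorphically to expressions. We write $y\sim z$ if $I(y)=I(z)$ for all interpretations $I$.

We use a variant of Antimirov's partial derivatives~\cite{Antimirov96}. An \emph{edge} is a pair $(\alpha,p)$ of a letter, its \emph{label}, and an expression, its \emph{target}. For a set $T$ of edges let $Tz=\{(\alpha,p\cdot z)\mid(\alpha,p)\in T\}$. The finite sets $E(y)$ of edges and $E_0(y)$ of \emph{initial} edges of $y$ are defined by
\begin{align*}
  E(1)&=\emptyset, & E_0(1)&=\emptyset,\\
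  E(\alpha)&=\{(\alpha,1)\}, & E_0(\alpha)&=\{(\alpha,1)\},\\
  E(y+z)&=E(y)\cup E(z), & E_0(y+z)&=E_0(y)\cup E_0(z),\\
  E(y\cdot z)&=E(y)z\cup E(z), & E_0(y\cdot z)&=
  \begin{cases}
    E_0(y)z\cup E_0(z)&\text{if $y$ is nullable},\\
    E_0(y)z&\text{otherwise},
  \end{cases}\\
  E(y^\ast)&=E(y)y^\ast, & E_0(y^\ast)&=E_0(y)y^\ast.
\end{align*}
For an interpretation $I$ let $I^+(y)=\sum_{(\alpha,p)\in E_0(y)}I(\alpha)\cdot I(p)$.

\begin{lemma}\label{P:expansion}
  Let $y$ be an expression and $I$ an interpretation. Then
  \begin{enumerate}
  \item $E_0(y)\subseteq E(y)$, and $E_0(p)\subseteq E(y)$ for all $(\alpha,p)\in E(y)$,
  \item $L(y)\setminus\{\eps\}=\bigcup_{(\alpha,p)\in E_0(y)}\alpha L(p)$,
  \item $I(y)=o(y)+I^+(y)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction on $y$. The star case of (1) uses $E_0(p\cdot y^\ast)\subseteq(E_0(p)\cup E_0(y))y^\ast$. That of (3) uses $(1+R)^\ast=R^\ast=1+R\cdot R^\ast$.
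\end{proof}

Next we extend multirelations by one point. A \emph{condition} over $X$ is an upward closed set $\varphi$ of nonempty subsets of $X$. For $R\in\U_0(X)$, the set $R^{-1}\varphi=\{Z\mid R(Z)\in\varphi\}$ is again a condition. For a new point $\bot$ we define $\langle R,\varphi\rangle\in\U_0(X\cup\{\bot\})$ by
\begin{equation*}
  \langle R,\varphi\rangle(Z)=R(Z\cap X)\cup\{\bot\mid \bot\in Z\text{ or }Z\cap X\in\varphi\}.
\end{equation*}

\begin{lemma}\label{P:flag}
  Let $R,S\in\U_0(X)$ and let $\varphi,\psi$ be conditions. Then
  \begin{enumerate}
  \item $\langle 1,\emptyset\rangle=1$ and $\langle R,\varphi\rangle+\langle S,\psi\rangle=\langle R+S,\varphi\cup\psi\rangle$,
  \item $\langle R,\varphi\rangle\cdot\langle S,\psi\rangle=\langle R\cdot S,S^{-1}\varphi\cup\psi\rangle$,
  \item $\langle R,\varphi\rangle^\ast=\langle R^\ast,(R^\ast)^{-1}\varphi\rangle$.
  \end{enumerate}
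\end{lemma}
\begin{proof}
  Parts (1) and (2) are direct calculations. In (3), the least set that contains $Z$ and is closed under $\langle R,\varphi\rangle$ meets $X$ in $R^\ast(Z\cap X)$. It contains $\bot$ precisely if $\bot\in Z$ or $R^\ast(Z\cap X)\in\varphi$.
\end{proof}

\begin{lemma}\label{P:edgecond}
  Let $I$ be an interpretation over $X$, and let $\gamma_\alpha$ be a condition over $X$ for each $\alpha\in\Sigma$. Put $\gamma(y)=\bigcup_{(\alpha,p)\in E(y)}I(p)^{-1}\gamma_\alpha$. Then
  \begin{enumerate}
  \item $\gamma(1)=\emptyset$ and $\gamma(y+z)=\gamma(y)\cup\gamma(z)$,
  \item $\gamma(y\cdot z)=I(z)^{-1}\gamma(y)\cup\gamma(z)$,
  \item $\gamma(y^\ast)=I(y^\ast)^{-1}\gamma(y)$,
  \item $y\sim z$ implies $\gamma(y)=\gamma(z)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parts (1)--(3) follow from the definition of $E$. With Lemma~\ref{P:flag} they show that $y\mapsto\langle I(y),\gamma(y)\rangle$ is an interpretation, which gives (4).
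\end{proof}


\section{Traps and Marks}\label{S:traps}

This section defines a syntactic property that separates $s_m+t_m$ from $t_m$. Let $\Gamma=\Sigma\setminus\{c\}$ and
\begin{equation*}
  \nxt(a)=\{b_1,\dots,b_m\},\qquad \nxt(b_i)=\{e_i,f_i\},\qquad \nxt(e_i)=\nxt(f_i)=\{a\}.
\end{equation*}
The letters $e_i$ and $f_i$ are called \emph{returning}. A \emph{trap} in $y$ is a nonempty set $T\subseteq E(y)$ of edges with labels in $\Gamma$ such that, for all $(\alpha,p)\in T$ and $\beta\in\nxt(\alpha)$, some edge in $T\cap E_0(p)$ has label $\beta$. A trap can thus follow the loop of $s_m$ forever. Every letter of $\Gamma$ occurs as a label in every trap. A trap $T$ is
\begin{itemize}
\item \emph{open} if $p$ is nullable whenever $(\alpha,p)\in T$ and $\alpha$ is returning;
\item \emph{closed} if none of its targets is nullable, and $c\in L(p)$ whenever $(\alpha,p)\in T$ and $\alpha$ is returning.
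\end{itemize}

\begin{lemma}\label{P:compact}
  Let $T_0\subseteq E(y)$ have labels in $\Gamma$. Let $T_{n+1}$ consist of those $(\alpha,p)\in T_0$ for which $T_n\cap E_0(p)$ contains an edge with label $\beta$ for each $\beta\in\nxt(\alpha)$. If $n\ge|E(y)|$ and $T_n\neq\emptyset$, then $T_n$ is a trap.
\end{lemma}
\begin{proof}
  The sets $T_n$ decrease, so they are constant from $n=|E(y)|$ onwards.
\end{proof}

We define \emph{marked} expressions by recursion.
\begin{itemize}
\item Letters and $1$ are not marked.
\item $y+z$ is marked if and only if $y$ or $z$ is marked.
\item $y^\ast$ is marked if and only if $y$ is marked.
\item $y\cdot z$ is marked if and only if (i) $z$ is marked, or (ii) $y$ is marked and $z$ is nullable, or (iii) $y$ has an open trap and $c\in L(z)$.
\end{itemize}
The next lemma uses the restricted shape of loops in regular expressions. It says that a closed trap can only be written as an open trap followed by an exit.

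\begin{lemma}\label{P:closed}
  Every expression with a closed trap is marked.
\end{lemma}
\begin{proof}
  We use structural induction. Let $T$ be a closed trap. Letters and $1$ have no traps.

  For $y+z$, one of $T\cap E(y)$ and $T\cap E(z)$ is nonempty. By Lemma~\ref{P:expansion}(1), it is a closed trap in the corresponding summand.

  For $y^\ast$, write $T=T'y^\ast$ with $T'\subseteq E(y)$. No target $p$ in $T'$ is nullable. Hence $E_0(p\cdot y^\ast)=E_0(p)y^\ast$, and $c\in L(p\cdot y^\ast)$ implies $c\in L(p)$. So $T'$ is a closed trap in $y$.

  For $y\cdot z$, if $T\cap E(z)$ is nonempty, then it is a closed trap in $z$ and (i) applies. Otherwise $T=T'z$ with $T'\subseteq E(y)$, and $T'$ is a trap in $y$ because $T$ contains no initial edge of $z$. No target $p$ in $T'$ is nullable if $z$ is; then $c\in L(p\cdot z)$ implies $c\in L(p)$, so $T'$ is closed and (ii) applies. If $z$ is not nullable, then $c\in L(p\cdot z)$ implies that $p$ is nullable and $c\in L(z)$. As $T'$ has an edge with a returning label, $c\in L(z)$. Moreover $T'$ is open, so (iii) applies.
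\end{proof}

An expression $y$ \emph{clashes} if it has an edge $(\alpha,p)$ such that no single state of $\D$ accepts all words in $\alpha L(p)$. It is \emph{bad} if it clashes or is marked. We define
\begin{equation*}
  y\equiv z\quad\Leftrightarrow\quad y\sim z\text{, and either both or neither of $y$ and $z$ are bad.}
\end{equation*}

\begin{lemma}\label{P:separate}
  The expression $s_m+t_m$ is bad and $t_m$ is not.
\end{lemma}
\begin{proof}
  The set of all edges of $(a\cdot B)^\ast$ is an open trap. So $s_m$ is marked by (iii), and so is $s_m+t_m$.

  The targets in a trap have infinite languages. Hence star-free expressions have no traps and are not marked. Thus $t_m$, the star of such an expression, is not marked.

  For an edge $(\alpha,p)$ of $c+a\cdot B_0+B_1$, the set $\alpha L(p)$ is the language of an expression in the following table. All its words lead to $\sr$ from the state shown above it.
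  \begin{equation*}
    \begin{array}{c|c|c|c|c}
      \sr&\su&\su_i&\su_i'&\sr'\\\hline
      c,\quad a\cdot B_0,\quad b_i\cdot(e_i\cdot g+f_i)& b_i\cdot(e_i+f_i\cdot g)& e_i,\quad f_i\cdot g& e_i\cdot g,\quad f_i& a,\quad c
    \end{array}
  \end{equation*}
  By the first column, $\sr$ accepts all words in $L(t_m)$. So the state shown accepts all words in $\alpha L(p\cdot t_m)$, and $t_m$ does not clash.
\end{proof}


\section{Finite Representations}\label{S:models}

By Lemma~\ref{P:valid}, no interpretation distinguishes $s_m+t_m$ from $t_m$. We now show that badness can be detected by a map that preserves products and stars for fewer than $m$ prescribed left factors.

\begin{proposition}\label{P:local}
  Let $Y_0\subseteq Y$ be finite sets of expressions with $|Y_0|<m$. There is a map $h$ from expressions to some finite $\U_0(X)$ such that
  \begin{enumerate}
  \item $y\equiv z$ implies $h(y)=h(z)$,
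  \item $h(1)=1$ and $h(y+z)=h(y)+h(z)$ for all $y$ and $z$,
  \item $h(y\cdot z)=h(y)\cdot h(z)$ and $h(y^\ast)=h(y)^\ast$ for all $y\in Y_0$ and $z\in Y$,
  \item if $h(y)=h(z)$ and $y$ is bad, then $z$ is bad.
  \end{enumerate}
\end{proposition}

The proof occupies the rest of this section. Let $\last(y)$ be the set of labels of those edges of $y$ whose target is nullable. Since $|Y_0|<m$, we can fix $j$ such that
\begin{equation}\label{eq:j}
  \last(y)\neq\{b_j\}\qquad\text{for all }y\in Y_0.
\end{equation}
We also fix $N$ such that $|E(y)|\le N$ for all $y\in Y$.

Call two words equivalent if they are equal, or if both have length at least two and they induce the same partial map on the states of $\D$. This is a congruence of finite index. Let $W$ be the set of its classes $[w]$. We write $\eps$ and $c$ for the singleton classes of these words. Let
\begin{equation*}
  X_0=W\cup(\Gamma\times\{0,\dots,2N\}).
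\end{equation*}
We define an interpretation $I$ over $X_0$. The set $I(\alpha)(Z)$ consists of the classes $[\alpha w]$ with $[w]\in Z$ and, if $\alpha\in\Gamma$ and $Z\neq\emptyset$, of all pairs $(\alpha,n)\in X_0$ such that
\begin{itemize}
\item $c\in Z$ if $\alpha$ is returning, and
\item $(\beta,n-1)\in Z$ for all $\beta\in\nxt(\alpha)$ if $n>0$.
\end{itemize}
The point $(\alpha,n)$ records the ability to follow $s_m$ along $\alpha$ and for $n$ further steps.

\begin{lemma}\label{P:points}
  Let $q$ be an expression and $Z\subseteq X_0$. Then
  \begin{enumerate}
  \item $I(q)(Z)\cap W=\{[ww']\mid w\in L(q),\ [w']\in Z\}$,
  \item $\eps\in I(q)(Z)$ if and only if $q$ is nullable and $\eps\in Z$,
  \item $c\in I(q)(Z)$ if and only if $q$ is nullable and $c\in Z$, or $c\in L(q)$ and $\eps\in Z$,
  \item $(\alpha,n)\in I(q)(Z)$ if and only if $q$ is nullable and $(\alpha,n)\in Z$, or $(\alpha,n)\in I(\alpha)(I(p)(Z))$ for some $(\alpha,p)\in E_0(q)$.
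  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) holds by induction on $q$ and implies (2) and (3). Part (4) follows from Lemma~\ref{P:expansion}(3), since only the letter $\alpha$ produces $(\alpha,n)$.
\end{proof}

Consider the following conditions over $X_0$.
\begin{align*}
  \kappa_\alpha&=\{Z\mid\text{no single state of $\D$ accepts $\alpha w$ for all $[w]\in Z$}\},\\
  \delta_{b_j}&=\{Z\mid(e_j,2N)\in Z\text{ and }(f_j,2N)\in Z\},\qquad \delta_\alpha=\emptyset\text{ for }\alpha\neq b_j.
\end{align*}
Lemma~\ref{P:edgecond} extends them to conditions $\kappa(y)$ and $\delta(y)$. Note that $y$ clashes if and only if $\{\eps\}\in\kappa(y)$. The next two lemmas relate $\delta$ to marks.

\begin{lemma}\label{P:open}
  If $y$ has an open trap and $c\in V\subseteq X_0$, then $V\in\delta(y)$.
\end{lemma}
\begin{proof}
  Let $T$ be the trap. We show by induction on $n\le 2N$ that $(\alpha,n)\in I(\alpha)(I(p)(V))$ for all $(\alpha,p)\in T$. By Lemma~\ref{P:points}(1), $I(p)(V)$ is nonempty. If $\alpha$ is returning, then $p$ is nullable and $c\in I(p)(V)$. If $n>0$ and $\beta\in\nxt(\alpha)$, then $(\beta,n-1)\in I(p)(V)$ by the trap property, the induction hypothesis and Lemma~\ref{P:points}(4). This completes the induction. Now take an edge $(b_j,p)\in T$. In the same way, $(e_j,2N)$ and $(f_j,2N)$ lie in $I(p)(V)$.
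\end{proof}

\begin{lemma}\label{P:key}
  Let $y\in Y_0$, let $z$ be an expression and let $\eps\in Z\subseteq X_0$. Suppose that $I(z)(Z)\notin\kappa(y)$ and that $V=I(z)(Z)\setminus\{\eps\}$ lies in $\delta(y)$. Then
  \begin{enumerate}
  \item every word in $L(z)$ contains $c$, and $c\in L(z)$,
  \item $y\cdot z$ is marked, provided that $z\in Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $\eps\in Z$ and $I(z)(Z)\notin\kappa(y)$,
  \begin{equation}\label{eq:noclash}
    \text{for each $(\alpha,q)\in E(y)$, some state accepts all words in $\alpha L(q)L(z)$.}
  \end{equation}
  Since $V\in\delta(y)$, there is an edge $(b_j,p)\in E(y)$ with $(e_j,2N),(f_j,2N)\in I(p)(V)$.

  (1) Assume first that $p$ is nullable and one of these two points lies in $V$. By Lemma~\ref{P:points}(4), $z$ is nullable or has an initial edge with label $e_j$ or $f_j$. In the first case, some state accepts $b_j$ by~\eqref{eq:noclash}. In the second case we use $b_j\in\last(y)$. By~\eqref{eq:j} there is an edge $(\beta,q)\in E(y)$ with $q$ nullable and $\beta\neq b_j$. By~\eqref{eq:noclash}, some state accepts a word beginning with $\beta e_j$ or $\beta f_j$. Both cases contradict Lemma~\ref{P:dfa}(1).

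  Hence, by Lemma~\ref{P:points}(4), $p$ has initial edges $(e_j,p_0)$ and $(f_j,p_1)$ with $c\in I(p_0)(V)$ and $c\in I(p_1)(V)$. As $\eps\notin V$, Lemma~\ref{P:points}(3) shows that $p_0$ and $p_1$ are nullable and that $c\in V$. So $e_j,f_j\in L(p)$. By~\eqref{eq:noclash} and Lemma~\ref{P:dfa}(2), every word in $L(z)$ contains $c$. In particular $z$ is not nullable, so $c\in I(z)(Z)$ implies $c\in L(z)$.

  (2) We distinguish two cases.

  \emph{Case 1: $V$ contains a pair $(\alpha,n)$ with $n\ge N$.} Let $T_0$ consist of the edges $(\beta,q')\in E(z)$ with $\beta\in\Gamma$ such that every word in $L(q')$ contains $c$, and $c\in L(q')$ if $\beta$ is returning. Define $T_k$ as in Lemma~\ref{P:compact}. We prove the following claim by induction on $k$.
  \begin{quote}
    Let $q$ be $z$ or the target of an edge of $z$, and let every word in $L(q)$ contain $c$. If $(\beta,k)\in I(q)(Z)$, then $T_k\cap E_0(q)$ contains an edge with label $\beta$.
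  \end{quote}
  As $q$ is not nullable, $(\beta,k)\in I(\beta)(I(q')(Z))$ for some $(\beta,q')\in E_0(q)\subseteq E(z)$. Every word in $L(q')$ contains $c$, because $\beta\neq c$. If $\beta$ is returning, then $c\in I(q')(Z)$, and so $c\in L(q')$ because $q'$ is not nullable. Thus $(\beta,q')\in T_0$. If $k>0$, then $(\beta',k-1)\in I(q')(Z)$ for all $\beta'\in\nxt(\beta)$, and the induction hypothesis gives $(\beta,q')\in T_k$.

  By (1), the claim applies to $q=z$ and yields $T_n\neq\emptyset$. So $T_n$ is a closed trap in $z$. By Lemma~\ref{P:closed}, $z$ is marked, and hence so is $y\cdot z$.

  \emph{Case 2: $V$ contains no such pair.} Let $T_0$ consist of the edges $(\beta,q')\in E(y)$ with $\beta\in\Gamma$ such that $q'$ is nullable if $\beta$ is returning. Define $T_k$ as in Lemma~\ref{P:compact}. We prove the following claim by induction on $k\le N$.
  \begin{quote}
    Let $q$ be the target of an edge of $y$. If $(\beta,N+k)\in I(q)(V)$, then $T_k\cap E_0(q)$ contains an edge with label $\beta$.
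  \end{quote}
  As $(\beta,N+k)\notin V$, this point lies in $I(\beta)(I(q')(V))$ for some $(\beta,q')\in E_0(q)\subseteq E(y)$. If $\beta$ is returning, then $c\in I(q')(V)$, and so $q'$ is nullable because $\eps\notin V$. Thus $(\beta,q')\in T_0$, and for $k>0$ the induction hypothesis gives $(\beta,q')\in T_k$ as before.

  Since $(e_j,2N)\in I(p)(V)$, we obtain $T_N\neq\emptyset$. So $y$ has an open trap. As $c\in L(z)$, the product $y\cdot z$ is marked by (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:local}]
  Let $\varphi(y)$ be the set of all $Z\subseteq X_0$ that satisfy at least one of
  \begin{equation*}
    \text{(a) } Z\in\kappa(y),\qquad \text{(b) } Z\setminus\{\eps\}\in\delta(y),\qquad \text{(c) $\eps\in Z$ and $y$ is marked.}
  \end{equation*}
  This is a condition. We put $h(y)=\langle I(y),\varphi(y)\rangle$.

  If $y$ clashes, then every $Z$ containing $\eps$ satisfies (a). Replacing ``marked'' by ``bad'' in (c) therefore leaves $\varphi(y)$ unchanged, and (1) follows from Lemma~\ref{P:edgecond}(4). Since $\emptyset\notin\delta(y)$, we have $\bot\in h(y)(\{\eps\})$ if and only if $y$ is bad. This proves (4). Part (2) follows from Lemmas~\ref{P:flag}(1) and~\ref{P:edgecond}(1) and the definition of marks.

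  For (3) we use that, by Lemma~\ref{P:points}(2), every expression $q$ satisfies
  \begin{equation}\label{eq:eps}
    I(q)(Z\setminus\{\eps\})\subseteq I(q)(Z)\setminus\{\eps\},\qquad\text{with equality if }\eps\notin Z.
  \end{equation}

  \emph{Products.} Let $y\in Y_0$, $z\in Y$ and $Z'=I(z)(Z)$. By Lemma~\ref{P:flag}(2) we must show that
  \begin{equation*}
    Z\in\varphi(y\cdot z)\quad\Leftrightarrow\quad Z'\in\varphi(y)\text{ or }Z\in\varphi(z).
  \end{equation*}
  By Lemma~\ref{P:edgecond}(2), (a) holds on the left precisely if it holds for one of the alternatives on the right. So we may assume that (a) fails throughout. In particular $Z'\notin\kappa(y)$.

  Suppose that $Z\in\varphi(y\cdot z)$. If (b) holds, then Lemma~\ref{P:edgecond}(2) and~\eqref{eq:eps} give (b) for one of the alternatives. If (c) holds, consider why $y\cdot z$ is marked. In case (i), $Z\in\varphi(z)$ by (c). In case (ii), $\eps\in Z'$ and so $Z'\in\varphi(y)$ by (c). In case (iii), $c\in Z'\setminus\{\eps\}$ and so $Z'\in\varphi(y)$ by (b) and Lemma~\ref{P:open}.

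  Conversely, $\varphi(z)\subseteq\varphi(y\cdot z)$ by Lemma~\ref{P:edgecond}(2) and (i). Suppose that $Z'\in\varphi(y)$. If (c) holds, then $\eps\in Z$ and $z$ is nullable, so $Z\in\varphi(y\cdot z)$ by (ii). If (b) holds and $\eps\notin Z$, then $Z\in\delta(y\cdot z)$ by~\eqref{eq:eps}. If (b) holds and $\eps\in Z$, then $y\cdot z$ is marked by Lemma~\ref{P:key}(2). In each case $Z\in\varphi(y\cdot z)$.

  \emph{Stars.} Let $y\in Y_0$ and $Z'=I(y^\ast)(Z)$. By Lemma~\ref{P:flag}(3) we must show that $Z\in\varphi(y^\ast)$ if and only if $Z'\in\varphi(y)$. The two instances of (a) are equivalent by Lemma~\ref{P:edgecond}(3). The two instances of (c) are equivalent because $\eps\in Z$ if and only if $\eps\in Z'$. By Lemma~\ref{P:edgecond}(3) and~\eqref{eq:eps}, (b) for $Z$ implies (b) for $Z'$, and the converse holds if $\eps\notin Z$. Finally, let $\eps\in Z$ and let (b) hold for $Z'$. Since $\eps\in L(y^\ast)$, the conclusion of Lemma~\ref{P:key}(1) fails for $z=y^\ast$. Hence $Z'\in\kappa(y)$, and so $Z\in\kappa(y^\ast)$.
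\end{proof}


\section{Incompleteness and Non-Finite Axiomatisability}\label{S:main}

Let $\Ex$ consist of all expressions and an additional element $0$. The regular operations act syntactically on expressions, and
\begin{equation*}
  0+y=y+0=y,\qquad 0\cdot y=y\cdot 0=0,\qquad 0^\ast=1.
\end{equation*}
We extend $\equiv$ to $\Ex$ by placing $0$ in a class of its own.

\begin{lemma}\label{P:congruence}
  The relation $\equiv$ is a congruence on $\Ex$.
\end{lemma}
\begin{proof}
  The cases involving $0$ are immediate. Let $y\equiv y'$ and $z\equiv z'$ be expressions. As $m\ge 3$, Proposition~\ref{P:local} applies to $Y_0=\{y,y'\}$ and $Y=\{y,y',z,z'\}$. Then $h(y\cdot z)=h(y)\cdot h(z)=h(y')\cdot h(z')=h(y'\cdot z')$, so both or neither of the two products are bad. Clearly $y\cdot z\sim y'\cdot z'$. Sums and stars are treated in the same way.
\end{proof}

We write $K_m$ for the quotient algebra $\Ex/{\equiv}$.

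\begin{lemma}\label{P:embedding}
  Let $Y_0$ and $Y$ be as in Proposition~\ref{P:local}. There is a map $H$ from $\Ex$ to some finite $\U_0(X)$ that has properties (1)--(3) of that proposition, sends $0$ to $0$, and separates the $\equiv$-inequivalent members of $Y\cup\{0\}$.
\end{lemma}
\begin{proof}
  For each pair $y\not\sim z$ in $Y$ choose an interpretation that separates it. Let $H$ be the disjoint sum of $h$ and these interpretations, and put $H(0)=0$. The remaining inequivalent pairs in $Y$ are separated by Proposition~\ref{P:local}(4). Moreover $h(y)\neq 0$ for every expression $y$, since $\bot\in h(y)(\{\bot\})$.
\end{proof}

\begin{theorem}\label{P:main}
  Let $m\ge 3$. The algebra $K_m$ satisfies every finitely sound universal sentence of width less than $m$, but not $s_m\le t_m$. Hence no finite set of finitely sound universal sentences implies all regular identities of up-closed multirelations.
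\end{theorem}
\begin{proof}
  By Lemma~\ref{P:separate}, $s_m+t_m\not\equiv t_m$. So the inequality fails when each letter is assigned its own class.

  Consider a finitely sound sentence of width less than $m$ and an assignment of its variables in $K_m$. Lift this to an assignment $\rho$ in $\Ex$ and evaluate all subterms of the sentence in $\Ex$. Let $Y$ be the set of nonzero values. Let $Y_0$ consist of the nonzero values of left factors and of arguments of stars, so that $|Y_0|<m$. Take $H$ from Lemma~\ref{P:embedding}.

  By induction, a subterm with value $y$ under $\rho$ has value $H(y)$ under $H\circ\rho$. Here the rules for $0$ in $\Ex$ are respected because they hold in $\U_0(X)$. Thus each equation in the sentence has the same truth value in $K_m$ as in $\U_0(X)$. The sentence holds in $\U_0(X)$, so it holds in $K_m$ under the given assignment.

  The last statement follows with Lemma~\ref{P:valid}, as the widths in a finite set are bounded.
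\end{proof}

The same argument excludes infinite axiom sets of bounded width. For the axiom systems of Section~\ref{S:preliminaries} we obtain an explicit counterexample.

\begin{corollary}\label{P:pka}
  The inequality $s_4\le t_4$
  \begin{enumerate}
  \item holds for up-closed multirelations, under simulation, and in all finite lazy Kleene algebras,
  \item fails in the probabilistic Kleene algebra $K_4$.
  \end{enumerate}
  Hence lazy, monodic tree and probabilistic Kleene algebras are incomplete for up-closed multirelations and for simulation equivalence, and their equational theories lack the finite model property.
\end{corollary}
\begin{proof}
  Part (1) was shown in Section~\ref{S:identities}. The axioms of probabilistic Kleene algebra are finitely sound and have width at most $3$, so Theorem~\ref{P:main} gives (2).
\end{proof}

The conjecture of Takai and Furusawa, as recorded in~\cite{Cohen09}, implies completeness for simulation and is therefore false. Part (1) also shows that no search for finite counterexamples could have refuted derivability of $s_4\le t_4$.


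\section{Domain and Infinite Iteration}\label{S:omega}

Algebras of games and programs usually have further operations. On $\U(X)$, the \emph{universal multirelation} and \emph{antidomain} are given by
\begin{equation*}
  U(Z)=X,\qquad \ad(R)(Z)=Z\setminus R(X),
\end{equation*}
and \emph{domain} is $d(R)=\ad(\ad(R))$. Following~\cite{FurusawaS16}, the binary \emph{infinite iteration} $R^\omega S$ is the greatest fixpoint of $Q\mapsto S+R\cdot Q$. The unary iterations $R^\omega$ and $R^\infty$ arise for $S=0$ and $S=1$. None of these operations helps to derive the regular identities.

\begin{theorem}\label{P:omega}
  Let $m\ge 3$. Consider the universal sentences of width less than $m$, over the regular operations, $U$, antidomain and infinite iteration, that hold in $\U(X)$ for all finite $X$. These sentences do not imply $s_m\le t_m$.
\end{theorem}
\begin{proof}
  Adjoin a new element $U$ to $\Ex$ and to $K_m$. For all $y$ and all $x\neq 0$ put
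  \begin{gather*}
    y+U=U+y=U\cdot y=x\cdot U=U^\ast=U,\qquad 0\cdot U=0,\\
    \ad(0)=1,\qquad \ad(x)=0,\qquad 0^\omega y=y,\qquad x^\omega y=U.
  \end{gather*}
  Call an expression \emph{trivial} if it contains no letter. Trivial expressions are $\equiv$-equivalent to $1$. The others are not, as is seen by interpreting each letter as the map that sends all nonempty subsets of a two-element set to the whole set.

  Given $H$ and $X$ from Lemma~\ref{P:embedding}, let $X'=X\cup\{\top\}$ for a new point $\top$. Define $H'$ with values in $\U(X')$ by $H'(0)=0$, $H'(U)=U$ and, for expressions $y$,
  \begin{equation*}
    H'(y)(Z)=
    \begin{cases}
      H(y)(Z)&\text{if }\top\notin Z,\\
      Z&\text{if $\top\in Z$ and $y$ is trivial},\\
      X'&\text{if $\top\in Z$ and $y$ is not trivial}.
    \end{cases}
  \end{equation*}
  Then $H'$ retains the properties of $H$. This is clear on subsets of $X$. On sets containing $\top$ it holds because a sum, product or star is trivial precisely if all its arguments are. Moreover $U$ is the only value of $H'$ that does not preserve $\emptyset$, so $H'$ separates it from the other elements.

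  Finally, $H'(x)(X')=X'$ for all $x\neq 0$. Hence $H'(x)\cdot U=U$, $\ad(H'(x))=0$ and $H'(x)^\omega S=U$ for every $S$. So $H'$ respects all the new defining equations, and the proof of Theorem~\ref{P:main} applies with $H'$ in place of $H$.
\end{proof}


\section{Union-Closed Multirelations}\label{S:peleg}

Peleg's composition~\cite{Peleg87} of arbitrary multirelations is
\begin{equation*}
  R\odot S=\{(\xi,\textstyle\bigcup_{\eta\in C}F(\eta))\mid(\xi,C)\in R\text{ and }(\eta,F(\eta))\in S\text{ for all }\eta\in C\},
\end{equation*}
with unit $\sid=\{(\xi,\{\xi\})\mid\xi\in X\}$. A multirelation is \emph{union-closed} if the sets related to any given point are closed under unions of nonempty families. The union-closed multirelations form a complete lattice $\Cl(X)$, with joins given by the closure of unions, and a monoid under $\odot$ (cf.~\cite{FurusawaKST17}). The star of $R$ is the least fixpoint of $Q\mapsto\sid+R\odot Q$ in $\Cl(X)$.

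The map $Q\mapsto Q\odot S$ preserves all joins in $\Cl(X)$, since a choice function $F$ on a union restricts to each member of the union. By fixpoint fusion, $R^\ast\odot S$ is therefore the least fixpoint of $Q\mapsto S+R\odot Q$. So $\Cl(X)$ is a lazy Kleene algebra with meets, and it satisfies $s_m\le t_m$ by Lemma~\ref{P:valid}.

For $R\in\U_0(X)$ define the union-closed multirelations $[0,R]=R$ and $[1,R]=\sid\cup R$. In the next lemma, operations outside brackets are those of $\Cl(X)$ and operations inside brackets are those of $\U_0(X)$.

\begin{lemma}\label{P:pairs}
  Let $X$ be finite, $R,S\in\U_0(X)$ and $o,o'\in\{0,1\}$. Then
  \begin{enumerate}
  \item $[o,R]+[o',S]=[o+o',R+S]$,
  \item $[o,R]\odot[o',S]=[o\cdot o',R\cdot(o'+S)+o\cdot S]$,
  \item $[o,R]^\ast=[1,R\cdot R^\ast]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) is clear. For (2) it suffices to show that $R\odot[o',S]=R\cdot(o'+S)$. If $C$ and $F$ witness that $(\xi,A)$ lies in the left-hand side, then $C\subseteq(o'+S)(A)$, so $(\xi,A)$ lies in the right-hand side. Conversely, let $(\xi,C)\in R$ with $C=(o'+S)(A)$. Then $C\neq\emptyset$. Put $F(\eta)=A$ for $\eta\in S(A)$ and $F(\eta)=\{\eta\}$ for the other $\eta\in C$; such other points lie in $A$ and exist only if $o'=1$. The union of these sets is $A$, because either $S(A)\neq\emptyset$ or $C=A$.

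  For (3), the iterates of $Q\mapsto\sid+[o,R]\odot Q$ from $0$ are, by (1) and (2), the elements $[1,Q_n]$ with $Q_0=0$ and $Q_{n+1}=R\cdot(1+Q_n)$. The summand $o\cdot Q_n$ is redundant since this sequence increases. The elements $1+Q_n$ stabilise at $R^\ast$, so the $Q_n$ stabilise at $R\cdot R^\ast$.
\end{proof}

\begin{theorem}\label{P:peleg}
  Let $m\ge 3$. Then $K_m$ satisfies every universal sentence of width less than $m$ that holds in $\Cl(X)$ for all finite $X$. Hence no finite set of sound universal sentences implies all regular identities of union-closed multirelations.
\end{theorem}
\begin{proof}
  Take $H$ from Lemma~\ref{P:embedding}. We construct a map $H^+$ from expressions to $\U_0(X)$ that is constant on $\equiv$-classes, preserves sums, and satisfies $H^+(1)=0$, $H(y)=o(y)+H^+(y)$ and
  \begin{equation*}
    H^+(y\cdot z)=H^+(y)\cdot H(z)+o(y)\cdot H^+(z),\qquad H^+(y^\ast)=H^+(y)\cdot H(y^\ast)
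  \end{equation*}
  for $y\in Y_0$ and $z\in Y$. We do so separately for each disjoint summand of $H$.

  For an interpretation $J$ over a set $X_1$ we take $J^+$. The equations follow from the definition of $E_0$ and Lemma~\ref{P:expansion}(3). For invariance, let $\pi:X_1\times\{0,1\}\to X_1$ be the projection and consider the interpretation $J'(\alpha)(Z)=J(\alpha)(\pi Z)\times\{0,1\}$. By induction, $\pi(J'(p)(Z))=J(p)(\pi Z)$ for all $p$. By Lemma~\ref{P:expansion}(3), $\xi\in J^+(y)(Z)$ holds precisely if $(\xi,1)\in J'(y)(Z\times\{0\})$. So $J^+$ is constant on $\sim$-classes.

  For $h$ we put $h^+(y)=0$ if $y$ is trivial and $h^+(y)=\langle I^+(y),\varphi(y)\rangle$ otherwise. This map is constant on $\equiv$-classes. Its equations follow by Lemma~\ref{P:flag} from those for $I^+$ and those for $\varphi$ in the proof of Proposition~\ref{P:local}, using that $I^+(y)=0$ and $\varphi(y)=\emptyset$ for trivial $y$.

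  Now let $G(0)=0$ and $G(y)=[o(y),H^+(y)]$. Since $o(y)$ is the value of $y$ when all letters are interpreted as $0$, the map $G$ is constant on $\equiv$-classes. By Lemma~\ref{P:pairs} and $H^+(y)^\ast=H(y)^\ast$, it has properties (2) and (3) of Proposition~\ref{P:local} with respect to $\Cl(X)$. Its values contain no pair $(\xi,\emptyset)$, so it respects the rules for $0$. It separates whatever $H$ separates, because $H(y)$ is the up-closure of $G(y)$. The proof of Theorem~\ref{P:main} therefore applies with $G$ in place of $H$.
\end{proof}


\section{Completeness with Parallel Composition}\label{S:parallel}

On $\U(X)$, parallel composition is intersection~\cite{RewitzkyB06,FurusawaS16}, that is, $(R\para S)(Z)=R(Z)\cap S(Z)$. It thus expresses the invariant from Lemma~\ref{P:valid}. We show that it supplies all missing invariants. The argument is an algebraic version of filtration proofs for dynamic logics~\cite{KozenP81,Parikh85}. Pradic~\cite{Pradic24} has obtained a related completeness theorem, also in the presence of meets, for the different equational theory of Weihrauch degrees.

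A \emph{parallel lazy Kleene algebra} is a lazy Kleene algebra expanded by $\para$ and $U$ such that $(K,+,\para,0,U)$ is a bounded distributive lattice and
\begin{equation*}
  (x\para y)\cdot z=(x\cdot z)\para(y\cdot z),\qquad U\cdot x=U.
\end{equation*}
If antidomain belongs to the signature, we also require
\begin{equation*}
  \ad(x)\cdot y=(\ad(x)\cdot U)\para y,\qquad (\ad(x)\cdot U)\para(x\cdot U)=0,\qquad \ad(x)\cdot U+x\cdot U=U.
\end{equation*}
These axioms hold in every $\U(X)$.

\begin{theorem}\label{P:complete}
  Let $s$ and $t$ be terms over the regular operations, $\para$ and $U$, with or without antidomain. The following statements are equivalent:
  \begin{enumerate}
  \item $s=t$ holds in all parallel lazy Kleene algebras;
  \item $s=t$ holds in $\U(X)$ for all $X$;
  \item $s=t$ holds in $\U(X)$ for all finite $X$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Only the implication from (3) to (1) needs proof. Fix an algebra $K$ and an assignment, and write terms for their values in $K$. For a term $y$ and $u\in K$, let the finite set $C(y,u)$ consist of $u$, $y\cdot u$ and the members of
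  \begin{align*}
    &C(y_1,u)\cup C(y_2,u)&&\text{if $y$ is $y_1+y_2$ or $y_1\para y_2$},\\
    &C(y_1,y_2\cdot u)\cup C(y_2,u)&&\text{if $y$ is $y_1\cdot y_2$},\\
    &C(y_1,y\cdot u)&&\text{if $y$ is $y_1^\ast$},\\
    &C(y_1,U)\cup\{y\cdot U\}&&\text{if $y$ is $\ad(y_1)$}.
  \end{align*}
  The bounded sublattice $D$ generated by $C(s,1)\cup C(t,1)$ is finite and distributive. We identify it with a bounded sublattice of $2^X$ for a finite set $X$. For $Z\subseteq X$ let $\overline{Z}$ be the least member of $D$ containing $Z$. For a variable $\alpha$ let $J(\alpha)(Z)$ be the least member of $D$ above $\alpha\cdot\overline{Z}$ in $K$. Then $J(\alpha)\in\U(X)$, and we extend $J$ homomorphically to terms.

  We show by induction on $y$ that $C(y,u)\subseteq D$ implies
  \begin{equation*}
    \text{(a) $J(y)(v)\in D$ and $y\cdot v\le J(y)(v)$ for all $v\in D$,}\qquad\text{(b) $J(y)(u)=y\cdot u$.}
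  \end{equation*}
  This is clear for variables and constants. The cases of $+$ and $\para$ follow from right distributivity, and that of $\cdot$ from associativity and isotonicity.

  Let $y=y_1^\ast$. The element $w=J(y)(v)$ arises by finitely many iterations of $V\mapsto v\cup J(y_1)(V)$ from $\emptyset$, so it lies in $D$. It satisfies $v+y_1\cdot w\le v+J(y_1)(w)=w$, and the induction axiom gives (a). By (b) for $y_1$,
  \begin{equation*}
    u+J(y_1)(y\cdot u)=u+y_1\cdot y\cdot u\le y\cdot u.
  \end{equation*}
  Hence $J(y)(u)\le y\cdot u$, which together with (a) gives (b).

  Let $y=\ad(y_1)$. Then $J(y_1)(X)=y_1\cdot U$ by (b), and the complement of this set is $y\cdot U\in D$. So $J(y)(v)=(y\cdot U)\para v=y\cdot v$ for all $v\in D$. This completes the induction.

  By (3), $J(s)=J(t)$. Hence $s=J(s)(1)=J(t)(1)=t$ in $K$.
\end{proof}

Theorems~\ref{P:omega} and~\ref{P:complete} give a sharp contrast. Over the regular operations and $U$, with or without antidomain, the identities of up-closed multirelations follow from finitely many sound quasi-identities if parallel composition is added, and not otherwise.


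\section{Conclusion}\label{S:conclusion}

We have shown that the regular identities of up-closed and of union-closed multirelations cannot be derived from finitely many sound universal axioms. This gives a theorem of the kind anticipated in~\cite{FurusawaS16} for these two associative classes, and for a signature in which binary relations do have a finite quasi-equational axiomatisation. It also settles the completeness problem for lazy, monodic tree and probabilistic Kleene algebras in the negative. For up-closed multirelations, parallel composition restores completeness. It is thus useful even for reasoning about programs in which it does not occur.

Three questions remain outside the scope of our results. First, our negative theorems concern axioms that are true in algebras of multirelations. They do not exclude rules that are merely admissible for simulation equivalence, or rules with syntactic side conditions, as in Milner's system for bisimilarity~\cite{Milner84,Grabmayer22}. Second, Theorem~\ref{P:complete} does not cover infinite iteration. Third, Lemma~\ref{P:valid} uses associativity, so the argument does not apply as it stands to arbitrary multirelations under Peleg's composition.

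\end{document}
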